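\documentclass{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\sgn}{sgn}
\newcommand{\eps}{\varepsilon}
\newcommand{\mel}[3]{\langle #1|#2|#3\rangle}

\title{Automatic Qubit and Gate Calibration of a Whole Processor\\ at the Heisenberg Limit with Virtual-Z Gates}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
On a large quantum processor, every pulse has to be measured with other pulses that are themselves imperfect and disturb their neighbors.
Calibration methods with proven Heisenberg scaling either cover a few parameters of a gate or rely on perfect auxiliary gates.
We give an automatic protocol that trusts only Z rotations.
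Starting from rough X(90) gates, it reconstructs the full unitary of every pulse on $n$ qubits, including arbitrary finite-range coherent crosstalk, together with all detunings and static ZZ couplings.
The entangling pulses may be completely unknown.
Accuracy $\eps$ with failure probability $\beta$ takes $O(\log(1/\eps))$ predetermined circuits and $O(\eps^{-1}\log(n/\beta))$ time steps in total.
The guarantee tolerates small constant preparation and readout errors on each qubit, and holds until $\eps$ is of the order of the noise per qubit per step.
We prove that both the time and this noise floor are optimal up to constant factors.
For a qubit pair, the estimates yield a CNOT whose worst-case error is of the order of the noise floor.
The results are analytical; no experiment or simulation is reported.
\end{abstract}

\section{Introduction}
A coherent error of angle $\eps$ lowers the average fidelity of a gate only by order $\eps^2$, but its worst-case effect is of order $\eps$ and can build up along a circuit.
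To remove such errors one needs the unitary that each pulse really applies, both on its own qubits and on those nearby.
The measurement must be repeated as the hardware drifts, so its duration should grow slowly with the accuracy and with the size of the chip.

Xu et al.~\cite{qubic} automated calibration on the \textit{QubiC} control system.
They tune the X(90) gate by loss minimization and gate stacking, and turn a cross-resonance (CR) pulse into a CNOT by fitting a scan of a virtual-Z phase.
That fit has three free angles, whereas a two-qubit unitary has fifteen.
It trusts the single-qubit gates, omits spectator qubits, and applies the CR pulse once per shot, so accuracy $\eps$ costs order $\eps^{-2}$ pulses.
Other work lifts these restrictions in part.
Robust phase estimation (RPE)~\cite{higgins,kimmel} reaches the Heisenberg cost $\eps^{-1}$.
Rudinger et al.~\cite{rudinger} extended it to the three commuting phases of a CZ gate and left non-commuting errors open.
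Floquet calibration and its successors~\cite{arute,gross,dong} treat excitation-preserving gates or two-level blocks.
Gate set tomography (GST)~\cite{gst} covers all parameters of a few qubits, but its error scaling rests on a local sensitivity analysis and on numerical evidence for a non-convex fit.
The trace-based method of~\cite{yang} is perturbative, and many-qubit linearized GST~\cite{miller} is confined to shallow circuits.
Heisenberg scaling is proved for arbitrary unitaries given perfect multi-qubit control~\cite{haah,zheng}, and for Hamiltonians given perfect single-qubit control~\cite{huang,shin}.
The recent gate characterization protocols of~\cite{xuliu,ye} also assume perfect single-qubit gates.

Here we remove all of these restrictions in one protocol.
We scan virtual-Z signs inside a short cycle of pulses, repeat the cycle, and obtain its trace from its eigenphases.
A Walsh transform of the traces then gives the gate matrices through exact formulas, with no fit and no small-error expansion.
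Undriven qubits separate the chip into patches that are measured in parallel.
To our knowledge this is the first protocol proved to learn all finite-range coherent errors of a processor at the Heisenberg limit without a trusted non-diagonal gate.
We also prove a matching lower bound, including the dependence on the number of qubits.

\section{Qubit Characterization with Repeated Cycles}
We write $\|\cdot\|$ for the operator norm, $\dist(U,V)=\min_\phi\|U-e^{i\phi}V\|$, and $\sgn x=x/|x|$ with $\sgn0=0$.
For a bit string $u$ we put $Z^u=\bigotimes_j Z_j^{u_j}$.
The $n$ qubits lie on a known graph of degree at most $\Delta$.
The model of the processor has three parts:
\begin{itemize}
\item \emph{Idle evolution.} In each time step the chip undergoes the diagonal unitary $D$ with entries
\begin{equation}
D(z)=\exp\Big(i\sum_j\theta_jz_j+i\sum_{\text{edges }jl}\theta_{jl}z_jz_l\Big),\qquad z\in\{0,1\}^n .
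\end{equation}
The detunings $\theta_j$ and ZZ couplings $\theta_{jl}$ are unknown and at most $\eta$ in size.

\item \emph{Pulses.} Each pulse $g$ has a home qubit, and each qubit is home to at most $q$ pulses.
The pulse applies an unknown unitary $U_g$ on a known set $B_g$, which contains the home qubit and lies within distance $R\ge1$ of it.
Each qubit $j$ is home to a pulse $X_j$, acting on a set $B_j$, that is within $\dist\le\eta$ of the ideal X(90) gate $(I-i\sigma^x_j)/\sqrt2$.
We may enlarge $B_j$ to contain the neighbors of $j$.
The other unitaries $U_g$ are arbitrary.

\item \emph{Noise.} A channel $\mathcal N$ has strength $\gamma$ if, for every operator $O$ supported on a set $S$ of qubits,
\begin{equation}\label{eq:noise}
\|\mathcal N^\dagger(O)-O\|\le\gamma\,|S|\,\|O\| .
\end{equation}
This covers relaxation, dephasing, drift, and weak couplings of any range.
\end{itemize}
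A \emph{step} applies, in order, Z rotations of our choice~\cite{mckay}, a channel of strength $\gamma$, the unitary $D$, and any pulses with disjoint sets $B_g$.%
\footnote{As in GST, a pulse is taken to be the same unitary at each use. Off-resonant errors can violate this when Z rotations are made in software~\cite{wei}. Such deviations, and any error of the Z rotations, must be counted in $\gamma$.}
A circuit starts in $|0\rangle=|0\cdots0\rangle$ and ends with a computational-basis readout.
Channels of strength $s$ follow the preparation and precede the readout.
All noise channels are unknown and may change from step to step and from shot to shot.
The product form $U_gD$ is exact for a local drive added to the idle Hamiltonian, because passing to the interaction picture enlarges the support of the drive only by its neighbors.

Conjugating all pulses and channels by one diagonal unitary $K$ changes no outcome probability, since $K$ commutes with $D$, the Z rotations, the initial state and the readout.
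We call $K$ a \emph{frame}.
The estimates can be used together in a circuit only if they all refer to the same frame.

\begin{theorem}\label{thm:main}
There are constants $c,C>0$, depending only on $\Delta,R,q$, with the following property.
Let $\eta,s\le c$, let $\eps>0$ satisfy $C\gamma\le\eps\le c$, and let $0<\beta\le1/8$.
A predetermined list of at most $C\log(1/\eps)$ circuits, run for a total of
\begin{equation}
T\le C\,\eps^{-1}\log(n/\beta)
\end{equation}
steps, gives with probability at least $1-\beta$ estimates such that
\begin{equation}
|\hat\theta_j-\theta_j|\le\eps,\qquad|\hat\theta_{jl}-\theta_{jl}|\le\eps,\qquad\dist(\hat U_g,KU_gK^\dagger)\le\eps
\end{equation}
for all qubits, edges and pulses, in a single frame $K$.
Each $\hat U_g$ is a unitary acting within distance $3R$ of the home qubit.
The analysis takes $O(n\log(1/\eps)\log(n/(\beta\eps)))$ arithmetic operations.
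\end{theorem}

The threshold $c$ does not depend on $n$ or $\eps$, so the X(90), preparation and readout errors may be far larger than the final accuracy.
The proof is built up in this section and the next, and completed in Section~\ref{sec:cost}.
Constants in $O(\cdot)$ depend only on $\Delta,R,q$.

\subsection{Coarse Tomography of a Patch}
A \emph{patch} is a set $P$ of $p=O(1)$ qubits, with dimension $d=2^p$.
Its \emph{buffer} $\partial P$ is the set of its neighbors outside $P$.
Let $D_P$ contain the terms of $D$ that lie entirely in $P$.
A \emph{block} is a sequence of steps whose pulses have $B_g\subseteq P$.
Its unitary $Q\in U(d)$ is the ordered product of its Z rotations on $P$, its factors $D_P$ and its pulses.

We measure $Q$ by ordinary process tomography, treating the pulses $X_j$ as if they were ideal.
Before and after the block, the qubits of $P$ are rotated one at a time, each by two $X_j$ pulses and Z rotations, to prepare and measure in all product Pauli bases.
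A shot scores the product of the relevant $\pm1$ outcomes, or scores $0$ if a buffer qubit reads 1.
Idle steps may be added just before readout, and other patches at distance greater than $2R+1$ may be operated at the same time.
A similar division into patches is obtained in~\cite{huang} by perfect decoupling pulses; here the buffer is simply left undriven.

\begin{lemma}\label{lem:patch}
For each fixed $\kappa>0$ there are constants $c_0,C_0>0$ such that the following holds.
If the circuits have depth at most $t$ and $\eta,s,\gamma t\le c_0$, then $N$ shots per setting give a unitary $\hat Q$ with $\dist(\hat Q,Q)\le\kappa$, except with probability $C_0e^{-N/C_0}$.
\end{lemma}

\begin{proof}
Replace the $4p$ basis-change pulses of this patch by ideal X(90) gates.
This changes each mean score by at most $8p\eta$.
Every pulse now acts either inside $P$ or outside $S=P\cup\partial P$.

Let $\Pi$ project the buffer onto all zeros.
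The score is an observable $O\otimes\Pi$ with $O$ on $P$ and $\|O\|=1$.
We propagate it backward through the circuit.
Pulses outside $S$ and Z rotations outside $P$ commute with it.
The couplings between $P$ and $\partial P$ act trivially on the range of $\Pi$, and the terms of $D$ outside $P$ commute with $\Pi$.
Hence
\begin{equation}
D^\dagger(O\otimes\Pi)D=(D_P^\dagger OD_P)\otimes\Pi .
\end{equation}
Without noise the observable therefore keeps the form $O'\otimes\Pi$, and $O'$ evolves as on an isolated patch.
By~\eqref{eq:noise}, each noise channel adds a remainder of norm at most $\gamma|S|$ or $s|S|$.
Adjoint channels do not increase the norm of these remainders, so their total effect is at most $|S|(2s+\gamma t)$.
The factors $D_P$ in the basis changes contribute $O(\eta)$, and those in the final idle steps commute with the readout.

Each entry $d^{-1}\tr(\sigma Q\sigma'Q^\dagger)$ of the Pauli transfer matrix $\mathcal R_Q$ is a signed average of ideal mean scores.
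It is thus estimated with bias $O(\eta+s+\gamma t)$.
By the Azuma--Hoeffding inequality, its statistical error is below any fixed constant except with probability $2e^{-\Omega(N)}$.
Let $\hat Q$ be the element of a fixed, sufficiently fine net of $U(d)$ whose transfer matrix is closest to the estimate in Frobenius norm.
The claim follows from
\[
\|\mathcal R_Q-\mathcal R_{\hat Q}\|_F^2=2\big(d^2-|\tr Q^\dagger\hat Q|^2\big)\ge2d\big(d-|\tr Q^\dagger\hat Q|\big)\ge d\,\dist(Q,\hat Q)^2 .\qedhere
\]
\end{proof}

\subsection{Automatic Trace Measurement}\label{sec:trace}
Coarse tomography has a bias that no number of shots removes.
The spectrum of a block $W$ can nevertheless be found precisely by repeating the block.
Since $W$ is unknown, we cannot prepare its eigenstates as RPE requires, and its eigenvalues may be arbitrarily close together.
Multiple eigenvalues have been estimated at the Heisenberg limit with perfect control~\cite{dutkiewicz,haah}.
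The procedure below needs only coarse estimates of the powers of $W$.

Fix $\kappa=1/(9d^2)$ and an integer $J$ with $2^J\ge d$.
The inputs are unitaries $Q_0,\dots,Q_J$ and $\check W$ such that
\begin{equation}\label{eq:inputs}
\dist(Q_k,W^{2^k})\le\kappa,\qquad\det\check W=\det W,\qquad\|\check W-W\|\le\frac1{2d}.
\end{equation}
The matrix $\check W$ serves to fix the global phase.
The following steps are carried out:
\begin{enumerate}
\item Find an orthonormal basis $v_1,\dots,v_d$ with $\|Q_kv_a-r_{ka}v_a\|\le3\kappa$ for all $k,a$, where $r_{ka}=\mel{v_a}{Q_k}{v_a}$.
\item For each $a$, set $\hat\omega_a=\arg(r_{0a}/r_{01})$. For $k=1,\dots,J$, replace $\hat\omega_a$ by the nearest solution $\omega$ of $2^k\omega=\arg(r_{ka}/r_{k1})$ modulo $2\pi$. This is the RPE update~\cite{higgins,kimmel}.
\item Among the $d$ solutions of $\lambda^d=e^{-i\sum_a\hat\omega_a}\det\check W$, let $\hat\lambda$ be the nearest in argument to $\mel{v_1}{\check W}{v_1}$.
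\item Return $\tau=\hat\lambda\sum_ae^{i\hat\omega_a}$.
\end{enumerate}

\begin{lemma}\label{lem:trace}
Assume~\eqref{eq:inputs}.
A basis as in step 1 exists in a fixed finite list that depends only on $d$.
For any basis that passes step 1, $|\tau-\tr W|\le2d\,2^{-J}$.
\end{lemma}

\begin{proof}
Let $W\psi_a=\lambda_a\psi_a$ with the $\psi_a$ orthonormal, and choose phases $\phi_k$ with $\|Q_k-e^{i\phi_k}W^{2^k}\|\le\kappa$.
By compactness, a finite list of bases contains, for every $W$, one with $\|v_a-\psi_a\|\le\kappa$ for all $a$.
For that basis $\|Q_kv_a-e^{i\phi_k}\lambda_a^{2^k}v_a\|\le3\kappa$.
Replacing the scalar by $r_{ka}$ can only reduce this norm, so the basis passes step 1.

Now take any basis that passes.
The matrix $|\langle\psi_a|v_b\rangle|^2$ is doubly stochastic.
By the theorems of Birkhoff and Carath\'eodory it is a convex combination of at most $(d-1)^2+1\le d^2$ permutation matrices, one of which has weight at least $d^{-2}$.
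We may therefore relabel the eigenvectors so that $|\langle\psi_a|v_a\rangle|\ge1/d$ for every $a$.
Since
\[
\big|e^{i\phi_k}\lambda_a^{2^k}-r_{ka}\big|\,|\langle\psi_a|v_a\rangle|=\big|\mel{\psi_a}{e^{i\phi_k}W^{2^k}-r_{ka}}{v_a}\big|\le4\kappa ,
\]
we obtain, with the same labeling for all $k$,
\begin{equation}\label{eq:match}
\big|e^{i\phi_k}\lambda_a^{2^k}-r_{ka}\big|\le4d\kappa\le\tfrac13 .
\end{equation}

Put $\omega_a=\arg(\lambda_a/\lambda_1)$.
By~\eqref{eq:match}, $\arg(r_{ka}/r_{k1})$ is within $2\arcsin\frac13<0.7$ of $2^k\omega_a$ on the circle.
We claim that after level $k$ the error of $\hat\omega_a$ is at most $0.7\cdot2^{-k}$.
This holds for $k=0$.
At level $k$, one solution lies within $0.7\cdot2^{-k}$ of $\omega_a$, and by induction within $2.1\cdot2^{-k}$ of the previous estimate.
The solutions are $2\pi\cdot2^{-k}$ apart, so this one is selected.

Because $\det W=\lambda_1^de^{i\sum_a\omega_a}$, one solution in step 3 lies within angle $0.7\cdot2^{-J}\le0.7/d$ of $\lambda_1$.
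From~\eqref{eq:inputs} and~\eqref{eq:match} with $k=0$,
\[
|\mel{v_1}{\check W}{v_1}-\lambda_1|\le\frac1{2d}+\kappa+4d\kappa\le\frac1d ,
\]
so these two numbers differ in argument by at most $\pi/(2d)$.
As $0.7/d+\pi/(2d)<\pi/d$, step 3 selects that solution.
Hence $|\hat\lambda e^{i\hat\omega_a}-\lambda_a|\le1.4\cdot2^{-J}$ for each $a$, and summing over $a$ gives the bound.
\end{proof}

We apply the lemma to \emph{cycles}, which are products of at most three blocks, each preceded by a sign layer $Z^u$.
Traces of different cycles will be added, so their global phases must be consistent.
We take one coarse estimate $\check V$ of each block $V$ and use it to define the unobservable phase of $V$.
First choose the phase so that $\|V-\check V\|\le\kappa$.
The eigenphases of $\check V^\dagger V$ are then at most $\pi\kappa/2$ in size.
Removing their mean from $V$ gives $\det V=\det\check V$ and $\|V-\check V\|\le3\kappa$.
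We keep this phase in all cycles of the patch.

Let $\check W$ be the cycle with each block replaced by its coarse estimate.
Then $\det\check W=\det W$ and $\|\check W-W\|\le9\kappa\le1/(2d)$, as~\eqref{eq:inputs} requires.
So, whenever the coarse tomography succeeds, all cycle traces are known to accuracy
\begin{equation}
\delta=2d\,2^{-J}.
\end{equation}

\subsection{Qubit Frequencies and ZZ Couplings}\label{sec:idle}
Sign layers combine into projectors:
\begin{equation}\label{eq:walsh}
|z\rangle\langle z|=\frac1d\sum_{u\in\{0,1\}^P}(-1)^{u\cdot z}Z^u .
\end{equation}
Let $V_0$ be the block consisting of one idle step.
Then $d^{-1}\sum_u(-1)^{u\cdot z}\tr(V_0Z^u)$ equals $D_P(z)$, up to a phase independent of $z$.
If $e_j$ is the string with a single 1 at position $j$, then for qubits and edges in $P$
\begin{equation}
\theta_j=\arg\frac{D_P(e_j)}{D_P(0)},\qquad\theta_{jl}=\arg\frac{D_P(e_j+e_l)\,D_P(0)}{D_P(e_j)\,D_P(e_l)} .
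\end{equation}
These angles are therefore obtained with error $O(\delta)$.

\section{Single-qubit and Two-qubit Gate Calibration}

\subsection{Virtual-Z Sign Scan}
The same measurement is used for X(90) pulses and entangling pulses.
For a pulse $g$ define
\begin{equation}\label{eq:patch}
A=\bigcup_{j:\,B_j\cap B_g\ne\emptyset}B_j,\qquad P=\bigcup_{j\in A}B_j,\qquad m=|A| .
\end{equation}
Then $B_g\subseteq A\subseteq P$, and $A$ and $P$ lie within distance $3R$ and $4R$ of the home qubit.
On the patch $P$ we use the one-step blocks
\[
V_0\propto D_P,\qquad V_g\propto U_gD_P,\qquad V_j\propto X_jD_P\quad(j\in A),
\]
and a block $M$ that plays each $X_j$, $j\in A$, once.
Their phases are fixed as in Section~\ref{sec:trace}.
Writing $U_j=X_j$, we measure for each $h\in\{0,g\}\cup A$ and all $u_1,u_2,u_3\in\{0,1\}^P$ the trace of
\begin{equation}
W_h(u_1,u_2,u_3)=MZ^{u_3}\,V_hZ^{u_2}\,MZ^{u_1}.
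\end{equation}
The trace is linear in each sign layer, so~\eqref{eq:walsh} gives the exact identity
\begin{equation}\label{eq:loop}
F_h(y,z):=\frac1{d^3}\sum_{u_1,u_2,u_3}(-1)^{u_3\cdot y+u_2\cdot z}\tr W_h(u_1,u_2,u_3)=\mel0My\,\mel y{V_h}z\,\mel zM0 .
\end{equation}
This is a signed average of traces, so its error is at most $\delta$.
Selecting a closed path by signed averaging resembles phase cycling in magnetic resonance, and is used for transfer-matrix elements in~\cite{xuliu}.
Here it acts on amplitudes, which is why Z gates suffice.
It is also applied after the amplification, so it does not damp the repeated signal.

We use only strings $y,z$ that vanish outside $A$.
Up to a phase, $M$ is within $O(\eta)$ of the ideal X(90) gate on every qubit of $A$.
For small $\eta$, both $\mu(z):=\mel0Mz$ and $\mel zM0$ therefore have modulus at least $2^{-m/2-1}$.
As in linear-inversion GST~\cite{lgst}, we divide by the reference measurement.
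For $h\ne0$ this gives
\begin{equation}\label{eq:G}
G_h(y,z):=\frac{F_h(y,z)}{F_0(z,z)}=e^{i\chi_h}\,\frac{\mu(y)}{\mu(z)}\,\mel y{U_h}z
\end{equation}
with some phase $\chi_h$.
The idle factor $D_P(z)$ has canceled, and all errors of $M$ have been reduced to a diagonal similarity.

\subsection{Reconstruction in a Common Frame}\label{sec:frame}
The similarity in~\eqref{eq:G} is not unitary, and it differs from patch to patch.
We now replace it by one unitary frame for the whole chip.
Order the qubits, and let $z^{<j}$ and $z^{\le j}$ keep the indicated bits of $z$ and set the others to 0.
Fix the phase of each $X_j$ by $\mel0{X_j}0>0$, and define for all $z\in\{0,1\}^n$
\begin{equation}\label{eq:K}
b_j(z)=i^{z_j}\mel{z^{<j}}{X_j}{z^{\le j}},\qquad K_j=\sum_z\sgn b_j(z)\,|z\rangle\langle z|,\qquad K=\prod_jK_j .
\end{equation}
The function $b_j$ depends only on the bits in $B_j$.
It is within $O(\eta)$ of $1/\sqrt2$, so $\frac12\le|b_j|\le1$.
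The pulse $g$ is reconstructed by computing
\begin{align}
f(z)&=\prod_{j\in A}\frac{i^{z_j}\,G_j(z^{<j},z^{\le j})}{\sgn G_j(0,0)},\qquad H_{yz}=\frac{f(y)}{f(z)}\,G_g(y,z),\label{eq:H}\\
U'_{yz}&=\sgn(H_{yz})\sqrt{|H_{yz}|\,|(H^{-1})_{zy}|}\,.\label{eq:U}
\end{align}

\begin{lemma}\label{lem:frame}
The unitary $KU_gK^\dagger$ acts only on $A$, and exact traces give $U'=e^{i\chi_g}KU_gK^\dagger$.
If the traces have a sufficiently small error $\delta$, the unitary polar factor $\hat U_g$ of the computed matrix satisfies $\dist(\hat U_g,KU_gK^\dagger)=O(\delta)$.
\end{lemma}

\begin{proof}
The factors $K_j$ commute with one another, and those with $B_j\cap B_g=\emptyset$ also commute with $U_g$.
The remaining factors have $j\in B_j\subseteq A$.
So $KU_gK^\dagger$ acts only on $A$.
With $b=\prod_{j\in A}b_j$, its entries are $\sgn b(y)\,\mel y{U_g}z/\sgn b(z)$.

By~\eqref{eq:G}, $\sgn G_j(0,0)=e^{i\chi_j}$, so the $j$th factor of $f(z)$ equals $b_j(z)\mu(z^{<j})/\mu(z^{\le j})$.
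Since $z$ vanishes outside $A$, the product telescopes to $f(z)=b(z)\mu(0)/\mu(z)$.
Therefore
\[
H=EUE^{-1},\qquad U=e^{i\chi_g}KU_gK^\dagger,\qquad E=\operatorname{diag}|b(z)| .
\]
As $U$ is unitary, $H_{yz}=U_{yz}E_y/E_z$ and $(H^{-1})_{zy}=\overline{U_{yz}}\,E_z/E_y$.
Substituting in~\eqref{eq:U} gives $U'=U$.

For the error bound, put $\Lambda=2^m$, which bounds every ratio $E_y/E_z$ and also $\|H^{-1}\|$.
The denominators in~\eqref{eq:G} and~\eqref{eq:H}, and the numbers $G_j(0,0)$, are bounded away from zero.
Hence the entries of $H$ and $H^{-1}$ are computed with error at most $\delta'=O(\delta)$.
The two moduli in~\eqref{eq:U} lie between $|U_{yz}|/\Lambda$ and $\Lambda|U_{yz}|$.
If $|U_{yz}|\le2\Lambda\delta'$, the true and computed entries both have modulus at most $(2\Lambda^2+1)\delta'$.
Otherwise $H_{yz}$ and $(H^{-1})_{zy}$ have relative errors at most $\Lambda\delta'/|U_{yz}|\le\frac12$, so~\eqref{eq:U} has relative error $O(\delta'/|U_{yz}|)$.
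In both cases the absolute error is $O(\delta)$.
The polar factor is a nearest unitary, so taking it at most doubles the error in norm.
\end{proof}

\subsection{Measurement and Optimization of CNOT}
The scan is much shorter for an isolated pair with no idle evolution, where each $X_j$ acts on its own qubit.
After a change of frame,
\[
X_j=\begin{pmatrix}a_j&-i\sqrt{1-|a_j|^2}\\-i\sqrt{1-|a_j|^2}&\overline{a_j}\end{pmatrix},\qquad a_j=\tfrac12\big(\tr X_j+\tr X_jZ\big),
\]
so two cycles per qubit determine $M=X_1\otimes X_2$.
By~\eqref{eq:walsh}, sixteen more cycles determine the CR unitary up to a phase:
\begin{equation}\label{eq:cr}
\mel y{U_{\rm CR}}z=\frac1{16\,\mel zMy}\sum_{u,u'\in\{0,1\}^2}(-1)^{u\cdot y+u'\cdot z}\tr\big(MZ^uU_{\rm CR}Z^{u'}\big).
\end{equation}
All entries of $M$ have modulus close to $1/2$, so this formula is well conditioned for every $U_{\rm CR}$.
It replaces the three-angle fit of~\cite{qubic} by all fifteen parameters.
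It also supplies an analytic estimator for the non-commuting errors left open in~\cite{rudinger}.

Single-qubit corrections around one CR pulse cannot repair an error in its entangling part.
Characterized pulses can instead be compiled into a longer sequence, as in~\cite{kakkar}.
The next statement does this with imperfect X(90) gates and allows any crosstalk within the pair.

\begin{corollary}
In Theorem~\ref{thm:main} let $n=2$, with $c$ small enough, and suppose the CR pulse is within $\eta$ of some gate locally equivalent to CNOT.
On the success event, the estimates determine the Z angles of a sequence of three CR pulses and $O(1)$ X(90) pulses that is within diamond distance $O(\eps+\gamma)$ of CNOT in the frame $K$.
\end{corollary}

\begin{proof}
We start from the identity $\mathrm{CNOT}=(\sigma^z\otimes I)\,\mathrm{CZ}\cdot\mathrm{CNOT}\cdot\mathrm{CZ}$.
As the ideal CR pulse, take the gate locally equivalent to CNOT that is nearest to $\hat U_{\rm CR}$.
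Write each of the three controlled gates as this pulse with single-qubit gates, which are in turn made of X(90) gates and Z rotations.
Since $K=I+O(\eta)$, each estimated step is within $O(\eta+\eps)$ of its ideal version.

Consider the four positions before, between and after the controlled gates.
At these positions the ideal circuit has applied controlled-$\Sigma$, with $\Sigma$ proportional to $I,\sigma^z,\sigma^y,\sigma^x$ in turn.
Pull single-qubit Pauli operators back from there to the input.
The operators $\sigma^x$ and $\sigma^y$ on the control give the directions $\sigma^x\otimes\Sigma$ and $\sigma^y\otimes\Sigma$.
An operator $\sigma$ on the target gives $I\otimes\sigma$ if it commutes with $\Sigma$, and $\sigma^z\otimes\sigma$ otherwise.
Together with $\sigma^z\otimes I$, these are all fifteen Pauli directions.
For each direction, insert the corresponding rotation, built as a Z rotation by a free angle between two fixed single-qubit gates.

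Let $\Phi(\varphi)$, $\varphi\in\mathbb R^{15}$, be the ideal sequence in a chart of the projective unitary group centered at CNOT.
Then $\Phi(0)=0$, the derivative $L=\Phi'(0)$ is a fixed invertible matrix, and the second derivatives are bounded.
The map $\hat\Phi$ built from the estimated steps differs from $\Phi$ by $O(\eta+\eps)$, as does its derivative.
Hence $\varphi\mapsto\varphi-L^{-1}\hat\Phi(\varphi)$ is a contraction of a small fixed ball into itself.
At its fixed point the estimated sequence is exactly CNOT.
Each of the $O(1)$ real steps differs from its estimate by $O(\eps+\gamma)$ in diamond norm, because the dimension is fixed.
\end{proof}

\section{Validation by Upper and Lower Bounds}\label{sec:cost}
We first count the cost of measuring all patches.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Give each pulse the patch~\eqref{eq:patch}.
These patches contain every qubit and every edge.
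Choose $2^J=\Theta(1/\eps)$ large enough that the $O(\delta)$ errors of Section~\ref{sec:idle} and Lemma~\ref{lem:frame} are at most $\eps$.
The frame~\eqref{eq:K} is the same for all patches, so it remains to make every coarse tomography succeed.

Each patch is within distance $2R+1$ of only $O(1)$ others.
Greedy coloring therefore divides the patches into $O(1)$ groups whose members can be operated together.
At level $k$, a patch needs $O(1)$ tomography circuits of depth $O(2^k)$; the estimates $\check V$ are included in level 0.
We run the circuits of a group side by side and pad the shorter ones with idle steps.
This gives $O(J)$ circuits in all.
Their depth is $t=O(1/\eps)$, so $\gamma t\le c_0$ when $\eps\ge C\gamma$ and $C$ is large enough.
Lemma~\ref{lem:patch} then applies.

Following~\cite{higgins}, we take more shots at the cheaper levels:
\[
N_k=\big\lceil C_1\big(\log(n/\beta)+J-k\big)\big\rceil .
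\]
There are $O(n)$ coarse estimates per level.
For a large constant $C_1$, the probability that any estimate at level $k$ fails is at most $\beta\,2^{-(J-k)-1}$, and these probabilities sum to less than $\beta$.
The total number of steps is
\[
\sum_{k=0}^JO(2^kN_k)=O\Big(2^J\sum_{r\ge0}2^{-r}\big(\log(n/\beta)+r\big)\Big)=O\big(\eps^{-1}\log(n/\beta)\big).
\]
For each patch, averaging the shots takes $O(\sum_kN_k)=O(J(J+\log(n/\beta)))$ operations and the rest of the analysis takes $O(J)$.
\end{proof}

Neither the time nor the noise floor can be improved beyond constant factors.
A bound of order $\eps^{-1}\log(1/\beta)$ is known for one parameter~\cite{huang,mande}.
We use the polynomial method, as in~\cite{mande}, with an averaging step that brings in $n$.

\begin{theorem}\label{thm:lower}
Let $\beta\le1/8$.
Suppose a protocol uses at most $T$ steps and, on every processor of the model, estimates all $\theta_j$ to within $\eps$ with probability at least $1-\beta$.
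It may be adaptive and may use ancillas and perfect gates on all qubits.
\begin{enumerate}
\item[(a)] If $5\eps\le\eta$, then $T\ge\dfrac1{49\,\eps}\ln\dfrac n{3\beta}$, even when $\gamma=s=0$.
\item[(b)] If $\gamma\le\eta$, then $\eps\ge\gamma/2$, whatever the value of $T$.
\end{enumerate}
\end{theorem}

\begin{proof}
(a) Take perfect pulses, no couplings and no noise.
Let $\mathcal E_j$ be the event that $\hat\theta_j>3\eps$ and $\hat\theta_l\le3\eps$ for all $l\ne j$.
These events are disjoint.
For $\theta\in[0,2\eps]^n$ each of them is a failure, so $\sum_j\Pr(\mathcal E_j)\le\beta$.
Averaging over this cube gives an index $j$, and values of the other angles in $[0,2\eps]$, for which $\wp(\theta_j)=\Pr(\mathcal E_j)$ has mean at most $\beta/n$ on $[0,2\eps]$.
For $\theta_j\in(4\eps,5\eps]$, success implies $\mathcal E_j$, so $\wp\ge1-\beta$.
The function $\bar\wp(x)=\eps^{-1}\int_x^{x+\eps}\wp$ therefore satisfies
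\[
\bar\wp\le2\beta/n\ \text{ on }[0,\eps],\qquad\bar\wp(4\eps)\ge1-\beta .
\]

After the protocol is purified, its amplitudes are polynomials of degree at most $T$ in $e^{i\theta_j}$.
So $\wp$ and $\bar\wp$ are trigonometric polynomials of degree at most $T$ with values in $[0,1]$ on the real line.
The maximum principle gives $|\bar\wp(x)|\le e^{T|\operatorname{Im}x|}$ for complex $x$.
Substitute $x=\eps/2+(\eps/4)(w+1/w)$ and put $\rho=7+\sqrt{48}$.
The circle $|w|=1$ maps to $[0,\eps]$, and $w=\rho$ maps to $4\eps$.
On $|w|=\rho^2$ we have $|\operatorname{Im}x|\le\eps\rho^2/4<49\eps$.
Hadamard's three-circles theorem, with radii $1,\rho,\rho^2$, gives
\[
(1-\beta)^2\le\frac{2\beta}n\,e^{49\eps T}.
\]
The claim follows because $(1-\beta)^2/2\ge1/3$.

(b) Compare a noiseless processor with $\theta_1=\gamma$ to one with $\theta_1=0$ whose noise channel is the unitary $e^{i\gamma|1\rangle\langle1|}$ on qubit 1.
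This channel has strength $\gamma$, and the two processors perform identical steps.
An estimate can be correct for both only if $2\eps\ge\gamma$.
\end{proof}

Table~\ref{tab:compare} sets the result beside earlier methods.

\begin{table}[ht]
\centering\small
\caption{Scope and cost of methods for measuring coherent gate errors.}\label{tab:compare}
\begin{tabular}{llll}
\toprule
Method & Parameters & Assumption or restriction & Cost of accuracy $\eps$\\
\midrule
XY-plane fit~\cite{qubic} & 3 angles of one gate & perfect single-qubit gates & $\eps^{-2}$\\
Two-qubit RPE~\cite{rudinger} & 3 commuting phases & known eigenbasis & $\eps^{-1}$\\
GST~\cite{gst} & all, few qubits & convergence of the fit & $\eps^{-1}$, local analysis\\
Linearized GST~\cite{miller} & sparse model, many qubits & first-order expansion & $\eps^{-2}$ at fixed depth\\
Unitary tomography~\cite{haah,zheng} & all, one gate & perfect multi-qubit gates & $\eps^{-1}$\\
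This work & all finite-range, $n$ qubits & Z rotations, rough X(90) & $\Theta(\eps^{-1}\log(n/\beta))$\\
\bottomrule
\end{tabular}
\end{table}

\section{Conclusion}
We have shown that Z rotations and rough X(90) gates suffice to learn every finite-range coherent error of a processor in time $\Theta(\eps^{-1}\log(n/\beta))$.
Repeated cycles give precise traces, a scan of virtual-Z signs turns the traces into matrix elements, and a local rule places all gates in one frame.
Perfect control and adaptivity could improve the time only by a constant factor.
For a qubit pair, the estimates give a CNOT with worst-case error of the order of the noise floor.

The improvement is in scope and in proven scaling, and we make no claim about measured fidelities.
The constants and thresholds are not optimized and worsen at least exponentially with the patch size, so the pair formula~\eqref{eq:cr} is the natural first test on hardware.
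The model omits leakage, and overlapping pulses played together must be listed as a pulse of their own.
The floor in Theorem~\ref{thm:lower} concerns noise about which only~\eqref{eq:noise} is known.
When the noise is stationary and is itself fitted, as in GST, accuracy below $\gamma$ can be possible, and we have not treated that regime.

\begin{thebibliography}{99}\small
\bibitem{qubic} Y. Xu et al., Automatic qubit characterization and gate optimization with QubiC, arXiv:2104.10866.
\bibitem{higgins} B. L. Higgins et al., Demonstrating Heisenberg-limited unambiguous phase estimation without adaptive measurements, New J. Phys. 11, 073023 (2009).
\bibitem{kimmel} S. Kimmel, G. H. Low and T. J. Yoder, Robust calibration of a universal single-qubit gate set via robust phase estimation, Phys. Rev. A 92, 062315 (2015).
\bibitem{rudinger} K. Rudinger et al., Heisenberg-limited calibration of entangling gates with robust phase estimation, arXiv:2502.06698.
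\bibitem{arute} F. Arute et al., Observation of separated dynamics of charge and spin in the Fermi-Hubbard model, arXiv:2010.07965.
\bibitem{gross} J. A. Gross et al., Characterizing coherent errors using matrix-element amplification, arXiv:2404.12550.
\bibitem{dong} Y. Dong, J. A. Gross and M. Y. Niu, Optimal low-depth quantum signal-processing phase estimation, arXiv:2407.01583.
\bibitem{gst} E. Nielsen et al., Gate set tomography, Quantum 5, 557 (2021).
\bibitem{yang} R. Yang and Y. Li, Perturbative tomography of small errors in quantum gates, arXiv:2009.08189.
\bibitem{miller} A. Miller et al., Scalable linearized gate set tomography, arXiv:2605.11158.
\bibitem{haah} J. Haah, R. Kothari, R. O'Donnell and E. Tang, Query-optimal estimation of unitary channels in diamond distance, arXiv:2302.14066.
\bibitem{zheng} C. Zheng, K. Wang, X. Yu and Z. Zhang, Quantum memory advantage for nonadaptive unitary tomography, arXiv:2612.11096.
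\bibitem{huang} H.-Y. Huang, Y. Tong, D. Fang and Y. Su, Learning many-body Hamiltonians with Heisenberg-limited scaling, arXiv:2210.03030.
\bibitem{shin} M. Shin and Y. Tong, Hamiltonian learning and certification via eigenphase engineering, arXiv:2609.26596.
\bibitem{xuliu} Z. Xu, G. Liu and S. Chen, SPAM-robust learnability of quantum dynamics, arXiv:2611.05561.
\bibitem{ye} H. Ye, G. Liu and X. Ma, Spectral tomography and echo benchmarking for arbitrary two-qubit gates, arXiv:2611.36847.
\bibitem{mckay} D. C. McKay et al., Efficient Z gates for quantum computing, Phys. Rev. A 96, 022330 (2017).
\bibitem{wei} K. X. Wei et al., Characterizing non-Markovian off-resonant errors in quantum gates, arXiv:2302.10881.
\bibitem{dutkiewicz} A. Dutkiewicz, B. M. Terhal and T. E. O'Brien, Heisenberg-limited quantum phase estimation of multiple eigenvalues with few control qubits, arXiv:2107.04605.
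\bibitem{lgst} R. Blume-Kohout et al., Robust, self-consistent, closed-form tomography of quantum logic gates on a trapped ion qubit, arXiv:1310.4492.
\bibitem{kakkar} A. Kakkar et al., No need to calibrate: characterization and compilation for high-fidelity circuit execution using imperfect gates, arXiv:2511.21831.
\bibitem{mande} N. S. Mande and R. de Wolf, Tight bounds for quantum phase estimation and related problems, arXiv:2305.04908.
\end{thebibliography}

\end{document}
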